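\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Mod}{\text{-mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kk}{\mathsf k}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\wY}{\widetilde Y}

\title{Exit spaces and homotopy path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Favero and Huang which identifies constructible sheaves for a simple stratification with modules over a homotopy path algebra. Two inductions show that stalks are sections over exit spaces, and Morita theory does the rest. We also show that openness of the exit spaces, a condition implicit in the original proof, is necessary. As an application we recover their form of Bondal--Ruan mirror symmetry.
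\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal and Ruan observed that the monomial maps between certain line bundles on a toric variety can be drawn as directed paths on a stratified real torus \cite{Bon06}. This suggests MacPherson's principle that constructible sheaves are representations of such paths. That principle is a theorem for conical stratifications \cite{Tr09,Lur,CP20}, but the Bondal--Ruan stratification is not conical.

Favero and Huang \cite{FH25} replaced conicality by a global condition. They call a stratification by contractible pieces \emph{simple} if its entrance spaces in the universal cover, and their nonempty differences, are contractible. Its entrance paths form a category $\Ent_S(Y)$ and span a homotopy path algebra (HPA). Their main equivalence \cite[Theorems 1.1 and 4.23]{FH25} is the subject of this paper. We prove it in the following form, over any commutative Noetherian ring $\kk$.

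\begin{theorem}\label{thm:main}
Let $S$ be a simple stratification of $Y$ with HPA $A$, and suppose that its exit spaces are open. Taking stalks gives equivalences
\[
Sh_S(Y)\;\cong\;A\Mod\;\cong\;Fun(\Ent_S(Y)^{\op},\kk\Mod).
\]
If $\kk$ is a field, or more generally is Artinian, these categories are also equivalent to $Fun(\Ent_S(Y),\kk\Mod)^{\op}$.
\end{theorem}

This differs from the printed statement in two places, and both changes are forced. First, \cite{FH25} uses the last category for every $\kk$. When $Y$ is a point this would make $\kk\Mod$ equivalent to its opposite, which forces $\kk$ to be Artinian. Second, openness is not listed there as a hypothesis. It follows from the properness of the entrance spaces over $Y$, which is used in the proof of \cite[Proposition 4.22]{FH25}, but it does not follow from simplicity. The next result shows that Theorem~\ref{thm:main} covers every simple stratification for which stalks give the asserted equivalence.

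\begin{theorem}\label{thm:sharp}
Exit spaces are open for every block stratification, and whenever the entrance spaces are proper over $Y$. If some exit space is not open, taking stalks does not give an equivalence $Sh_S(Y)\cong A\Mod$. There is a simple stratification of a half-space for which no such equivalence exists at all.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three steps. By Mayer--Vietoris, an entrance space meets an exit space in an acyclic or empty set (Lemma~\ref{lem:MV}). By removing one stratum at a time, it follows that each germ of a constructible sheaf extends uniquely over its exit space (Proposition~\ref{prop:stalk}). The exit sheaves are then projective generators whose morphisms can be read off from their stalks (Theorem~\ref{thm:equiv}).

The original proof works instead with entrance sheaves and duals of stalks. It uses Verdier duality, the functors $i^!$, base change, several computations of $R\Hom$, and an explicit inverse functor. None of these is needed here, and no result of \cite{FH25} is used. The other route we know, due to Haine--Porta--Teyssier \cite{HPT}, passes through stratified $\infty$-topoi. It reaches the main examples of \cite{FH25} by way of conical refinements, which are not assumed here.

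Several ingredients are borrowed. Exit sheaves, and the fact that they should be the projectives, are due to Favero and Huang \cite{FH25,FH23}; see also \cite{FS24}. Computing a stalk on an open star is classical for triangulations \cite[\S8.1]{KS90}, and it underlies the acyclic stratifications of \cite{Bal08}. Induction on strata is standard in this setting, as in \cite[\S4.2]{GPS}. Describing paths by a poset modulo a group appears in \cite{Jan20,CJ21,FL24}, and the Morita argument is standard \cite{Mit72}. Our contribution is to obtain the open star property directly from simplicity, with no local model of the stratification, and to determine the missing hypothesis.

The last two steps need only acyclic intersections. For the torus these intersections are convex, so there is no need to check simplicity. This gives a short proof of \cite[Theorem 1.4]{FH25} as well.

\begin{theorem}[Bondal--Ruan mirror symmetry]\label{thm:HMS}
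For a toric DM stack $\mathcal X$ of Bondal--Ruan type with HPA $A$,
\[
D(\mathcal X)\cong D(A)\cong DSh_{S^{tr}}(X_A)\cong DSh_S(\mathbb T^n),
\]
and $X_A$ is homotopy equivalent to $\mathbb T^n$. If $A$ is directable, then it is Koszul and has an explicit minimal bimodule resolution, which gives a resolution of the diagonal of $\mathcal X$ by line bundles.
\end{theorem}

We do not revisit the results of \cite{FH25} on general classifying spaces and Morse matchings (their Theorems 1.2 and 1.3).

\section{Notation and conventions}

\subsection{The base ring}
The ring $\kk\neq0$ is commutative and Noetherian. For a ring $R$, we write $R\Mod$ for the finitely generated left modules.

\subsection{Stratification}
As in \cite{FH25}, the space $Y$ is locally compact, Hausdorff, path connected, locally path connected and semilocally simply connected. Its universal cover is $\pi:\wY\to Y$, with deck group $G$.

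A \textsf{stratification} is a partition $Y=\coprod S_i$, indexed by a finite poset, such that each $\bigcup_{j\geq i}S_j$ is closed. Our strata are always contractible, and we fix base points $y_i\in S_i$.

\subsection{Paths}
An \textsf{entrance path} is a path along which the index of the stratum never decreases. The time it spends in a stratum is an interval containing its left endpoint. The category $\Ent=\Ent_S(Y)$ has one object for each stratum, and $\Ent(i,j)$ is the set of entrance paths from $y_i$ to $y_j$ modulo path homotopy in $Y$.

The algebra $A$ has the morphisms of $\Ent$ as a basis, multiplied by concatenation, and $e_i$ is the constant path at $y_i$. In \cite{FH25} an HPA comes from a finite acyclic quiver. Thus, to say that $S$ has HPA $A$ is to say that $\Ent$ is finite, and \emph{we assume this throughout}. Sending a module $N$ to the functor $i\mapsto e_iN$ identifies $A\Mod$ with $Fun(\Ent^{\op},\kk\Mod)$.

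\subsection{Sheaves}
The category $Sh_S(Y)$ consists of the sheaves of $\kk$-modules which have finitely generated stalks and are locally constant on each stratum. For a locally closed subset $W$, we write $\F_W$ for the restriction of $\F$ to $W$ extended by zero. For a module $N$, we write $N_W$ for the constant sheaf on $W$ extended by zero.

Cohomology means sheaf cohomology. A space $W$ is \textsf{acyclic} if $N\to H^*(W,N_W)$ is an isomorphism for every module $N$. We use two standard facts.
\begin{itemize}
\item A contractible locally compact Hausdorff space is acyclic. This is homotopy invariance of cohomology with constant coefficients \cite[IV.1]{Iv86}.
\item A covering of a contractible space is trivial, by homotopy lifting \cite[Proposition 1.30]{Hat02}.
\end{itemize}
By the second fact, objects of $Sh_S(Y)$ are constant on each stratum. Morphisms are also constant there, since strata are connected. Hence $Sh_S(Y)$ is abelian, and exactness can be tested at the base points.

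\section{Stratifications and Exit Spaces}

\subsection{Sheets}
Each $\pi^{-1}(S_i)$ is a topological disjoint union of copies of $S_i$, permuted simply transitively by $G$. We call these copies \textsf{sheets}. Write $p\leq q$ if a lift of an entrance path runs from the sheet $p$ to the sheet $q$. Since sheets are path connected, such a lift then joins any point of $p$ to any point of $q$. This is a $G$-invariant partial order.

\begin{definition}[\cite{FH25}]
The \textsf{entrance space} of $p$ and the \textsf{exit space} of $q$ are
\[
E_p:=\bigcup_{r\geq p}r\qquad\text{and}\qquad U_q:=\bigcup_{r\leq q}r .
\]
The stratification is \textsf{simple} if every $E_p$, and every nonempty $E_p\setminus E_r$, is contractible.\footnote{In \cite{FH25} the order on the strata is also required to be generated by the closure relations. We will not need this.}
\end{definition}

Fix a lift $x_i$ of each $y_i$. Let $p_i$ be its sheet and put $U_i:=U_{p_i}$. A homotopy class of paths from $y_i$ to $y_j$ is determined by the initial point $gx_i$ of its lift ending at $x_j$. Therefore
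\begin{equation}\label{eq:ent}
\Ent(i,j)=\{g\in G: gp_i\leq p_j\}=\{g\in G:gx_i\in U_j\},
\end{equation}
and composition is multiplication in $G$. In particular, each $E_p$ and each $U_q$ contains only finitely many sheets.

Call a union of sheets \textsf{upper} if it contains $E_p$ whenever it contains $p$. Its complement is a union of exit spaces. So if exit spaces are open, upper sets are closed.

\begin{example}
Stratify $\mathbb R/\mathbb Z$ by a point and its complement. The sheets are the integers and the open intervals between them. The exit space of $\{0\}$ is $(-1,1)$, and $A$ is the Kronecker algebra. A germ at $0$ of a constructible sheaf extends uniquely over $(-1,1)$, and its values on the two sides give the two arrows.
\end{example}

\subsection{Stalks as sections}
We now show that germs always extend in this way.

\begin{lemma}\label{lem:MV}
If $S$ is simple and its exit spaces are open, then $E_p\cap U_q$ is acyclic for all $p\leq q$.
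\end{lemma}

\begin{proof}
We show that $E_p\setminus Z$ is acyclic for every upper set $Z\subsetneq E_p$. The lemma is the case $Z=E_p\setminus U_q$. Induct on the number of sheets in $Z$.

If $Z$ is empty or is an entrance space, then $E_p\setminus Z$ is contractible since $S$ is simple. Otherwise choose a minimal sheet $r$ of $Z$, and put $Z_1=E_r$ and $Z_2=Z\setminus r$. Then $Z=Z_1\cup Z_2$, and the upper sets $Z_1$, $Z_2$ and $Z_1\cap Z_2$ are smaller than $Z$. So the open subsets $V_1=E_p\setminus Z_1$ and $V_2=E_p\setminus Z_2$ of $E_p$ are acyclic, and so is their union. By Mayer--Vietoris, $V_1\cap V_2=E_p\setminus Z$ is acyclic.
\end{proof}

\begin{proposition}\label{prop:stalk}
Suppose that exit spaces are open and that $E_p\cap U_q$ is acyclic for all $p\leq q$. Let $x$ be a point of a sheet $q$, and let $\F$ be a sheaf on $U_q$ which is constant on each sheet. Then
\[
\Gamma(U_q,\F)\xrightarrow{\ \sim\ }\F_x\qquad\text{and}\qquad H^{>0}(U_q,\F)=0 .
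\]
\end{proposition}

\begin{proof}
Call a sheaf on $U_q$ \emph{good} if it satisfies the conclusion. If two terms of a short exact sequence are good, so is the third. This is the five lemma, applied to the map from the long exact cohomology sequence to the sequence of stalks at $x$.

Suppose that $\F$ vanishes outside $Z$, the intersection of $U_q$ with an upper set. We induct on the number of sheets in $Z$, the empty case being trivial. Choose a minimal sheet $p$ of $Z$, and let $N$ be the value of $\F$ on $p$. Put $I=E_p\cap U_q\subseteq Z$. Since $Z\setminus p$ is closed in $U_q$, there are exact sequences
\begin{gather*}
0\to N_p\to N_I\to N_{I\setminus p}\to0,\\
0\to N_p\to \F\to \F_{Z\setminus p}\to0 .
\end{gather*}
Both right-hand terms are good by induction. The sheaf $N_I$ is good because $I$ is closed in $U_q$, acyclic, and contains $x$. The first sequence shows that $N_p$ is good, and the second then shows that $\F$ is good.
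\end{proof}

\subsection{The equivalence}
The map $\pi:U_j\to Y$ is a local homeomorphism when $U_j$ is open. The \textsf{exit sheaf} $\cP_j$ is the sheaf of $\kk$-modules freely generated by its local sections. Thus $\Hom(\cP_j,\F)=\Gamma(U_j,\pi^*\F)$, and the stalk of $\cP_j$ at $y$ is free on $\pi^{-1}(y)\cap U_j$. Over each stratum $U_j$ is a finite disjoint union of sheets, so $\cP_j\in Sh_S(Y)$.

\begin{theorem}\label{thm:equiv}
Suppose that exit spaces are open and that $E_p\cap U_q$ is acyclic for all $p\leq q$. Then $T(\F):=\bigoplus_i\F_{y_i}$ defines an equivalence $Sh_S(Y)\to A\Mod$ which takes $\cP_j$ to $Ae_j$.
\end{theorem}

\begin{proof}
For $\F\in Sh_S(Y)$, Proposition~\ref{prop:stalk} gives
\begin{equation}\label{eq:probe}
\Hom(\cP_j,\F)=\Gamma(U_j,\pi^*\F)=\F_{y_j}.
\end{equation}
Each $g\in\Ent(i,j)$ maps $U_i$ into $U_j$ over $Y$. It therefore induces a morphism $\cP_i\to\cP_j$, compatibly with composition. Under \eqref{eq:probe} this morphism corresponds to the generator $gx_i$ of $(\cP_j)_{y_i}$. By \eqref{eq:ent}, these morphisms form a basis of $\Hom(\cP_i,\cP_j)$. Hence precomposition makes $T(\F)=\bigoplus_i\Hom(\cP_i,\F)$ a left $A$-module, and $T(\cP_j)=Ae_j$. The functor $T$ is exact because it takes stalks.

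The map $\Hom(\F',\F)\to\Hom_A(T\F',T\F)$ is bijective for $\F'=\cP_j$, since both sides are $\F_{y_j}$. By \eqref{eq:probe}, generators of the stalks of any $\F'\in Sh_S(Y)$ give a surjection onto $\F'$ from a finite sum of exit sheaves. Repeating this for the kernel presents $\F'$ as a cokernel of a map between such sums. Both sides take cokernels in $\F'$ to kernels, so $T$ is fully faithful.

Finally, every object of $A\Mod$ is the cokernel of a map between finite sums of the $Ae_j$. That map is $T(f)$ for some $f$, so the module is $T(\operatorname{coker}f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:MV} verifies the hypothesis of Theorem~\ref{thm:equiv}. For the last assertion, apply the duality $\kk\Mod\cong(\kk\Mod)^{\op}$ to the values of a functor. This is vector space duality over a field, and Matlis duality over an Artinian ring.
\end{proof}

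\subsection{The openness condition}
This subsection proves Theorem~\ref{thm:sharp}. It is not used in the proof of Theorem~\ref{thm:main}. Recall that the strata of a \textsf{block} stratification are unions of open cells of a regular CW complex.

\begin{lemma}
Exit spaces are open if $S$ is a block stratification. They are also open if every map $\pi:E_p\to Y$ is closed, and in particular if these maps are proper.
\end{lemma}

\begin{proof}
In the block case, a radial path from a cell to one of its faces is an entrance path. So $\wY\setminus U_q$ is a subcomplex, and hence is closed.

In the second case it suffices to show that $U_q$ is a neighborhood of each $x\in q$. Choose an open set $W\ni x$ whose translates are disjoint. Let $C_i$ be obtained from $E_{p_i}$ by removing all $gW$ with $gx\in E_{p_i}$. Then $\pi(C_i)$ is closed and misses $\pi(x)$, so $W'=W\setminus\bigcup_i\pi^{-1}\pi(C_i)$ is an open neighborhood of $x$. If a sheet $g^{-1}p_i$ meets $W'$, then $gW$ is one of the sets removed from $E_{p_i}$. This means that $g^{-1}p_i\leq q$. Hence $W'\subseteq U_q$.
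\end{proof}

For any stratification, a germ of $\F\in Sh_S(Y)$ at the end of an entrance path continues uniquely backwards along the path, one stratum at a time. This is the action of paths on stalks in Theorem~\ref{thm:equiv}, because a lifted entrance path ending at $x_j$ lies in $U_j$. The next result says that without openness the stalk functor is not full, even when it is well defined.

\begin{proposition}
Suppose that some exit space is not open. Then there are $\F,\mathcal H\in Sh_S(Y)$ and linear maps $f_i:\F_{y_i}\to\mathcal H_{y_i}$ which commute with continuation along entrance paths, but do not come from a morphism of sheaves.
\end{proposition}

\begin{proof}
Number the strata $S_1,\dots,S_n$ compatibly with their order. Put $Y_m=S_m\cup\dots\cup S_n$ and $\wY_m=\pi^{-1}(Y_m)$. Take the largest $m$ for which some $U=U_q\cap\wY_m$ is not open in $\wY_m$. By maximality, $V=U\cup\pi^{-1}(S_m)$ is open in $\wY_m$. The set $B=V\setminus U$ is a union of sheets over $S_m$. It is open in $V$, but it is not closed in $V$.

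Gluing all the sheets of $B$ to one another turns $V\to Y_m$ into a local homeomorphism with finite fibers. Let $\F$ be freely generated by its local sections and extended by zero to $Y$. Let $\mathcal H=\kk_{S_m}$. Define $f_m$ to be $1$ on the generator coming from $B$ and $0$ on the generators in $U$. The other $f_i$ are zero. These maps commute with continuation, since a lifted entrance path ending in $U_q$ lies in $U_q$.

A morphism with these stalks would be constant on strata. It would therefore send the tautological section of $\pi^*\F$ over $V$ to a section of $\pi^*\mathcal H$ with support exactly $B$. This is impossible, as supports are closed.
\end{proof}

\begin{example}
Let $\kk$ be a field and $Y=\mathbb R^2\times[0,\infty)$. Place the topologist's sine curve in the boundary by setting
\[
S_2=\{(t,\sin(1/t),0):0<t\leq1\},\qquad S_3=\{0\}\times[-1,1]\times\{0\},
\]
and let $S_1$ be the rest of $Y$. The closure relations give $1<2<3$. No entrance path runs from $S_2$ to $S_3$, so the entrance spaces are $Y$, $S_2$ and $S_3$. Every subset of $Y$ containing the open half-space is contractible. Hence the stratification is simple, and $A$ is the path algebra of $2\leftarrow1\to3$.

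The exit space $S_1\cup S_3$ is not open. The constructible subsheaves of $\kk_Y$ correspond to the open unions of strata, which form the chain
\[
\emptyset\subset S_1\subset S_1\cup S_2\subset Y .
\]
So $\kk_Y$ is uniserial of length three in $Sh_S(Y)$. The radical of $A$ has square zero, so no left or right $A$-module is uniserial of length three. Thus $Sh_S(Y)$ is equivalent neither to $A\Mod$ nor to its opposite.
\end{example}

\section{Toric HPAs}

\subsection{The two stratifications}
Consider the sequence $0\to M\to\mathbb Z^{\ell}\xrightarrow{\mu}\Lambda\to0$ of a toric quotient, where $\Lambda$ is the character group and $M$ has rank $n$. Let $D_1,\dots,D_\ell$ be the standard basis, and give the Cox variable $z_\rho$ degree $\mu(D_\rho)$. We assume that there are finitely many monomials of each degree, that is, $M_{\mathbb R}\cap\mathbb R^\ell_{\geq0}=0$. This is the role of the properness assumption in \cite[\S5]{FH25}.

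Let $P=\{\lfloor a\rfloor:a\in M_{\mathbb R}\}\subseteq\mathbb Z^\ell$, ordered coordinatewise. The set $\Theta=\mu(P)=P/M$ is finite because $\mathbb T^n=M_{\mathbb R}/M$ is compact. Let $\mathcal C$ be the category with object set $\Theta$ whose morphisms $c\to c'$ are the monomials of degree $c'-c$. Equivalently, its morphisms are the $M$-orbits of pairs $b\leq b'$ in $P$. Its algebra $A$ is the Bondal--Ruan HPA. Its classifying space is $X_A=K(P)/M$, where $K(P)$ is the order complex.

Order $\Theta$ by the existence of morphisms. There are two $M$-equivariant maps
\[
\phi:M_{\mathbb R}\to P\qquad\text{and}\qquad\phi:K(P)\to P .
\]
The first is the floor map. The second sends an open simplex to its least vertex. The fibers of $\mu\phi$ define the \textsf{Bondal--Ruan stratification} $S$ of $\mathbb T^n$ and the \textsf{tree stratification} $S^{tr}$ of $X_A$.

\begin{proposition}\label{prop:toric}
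There are equivalences $Sh_S(\mathbb T^n)\cong A\Mod\cong Sh_{S^{tr}}(X_A)$, and $X_A$ is homotopy equivalent to $\mathbb T^n$.
\end{proposition}

\begin{proof}
Both maps $\phi$ have the following properties for $b\leq b'$ in $P$:
\begin{enumerate}
\item[(a)] $\phi^{-1}(P_{\leq b})$ is open;
\item[(b)] $\phi^{-1}([b,b'])$ is contractible;
\item[(c)] $\phi$ is nondecreasing along some path from $\phi^{-1}(b)$ to $\phi^{-1}(b')$.
\end{enumerate}
In $M_{\mathbb R}$, the first two sets are given by $a_\rho<b_\rho+1$ and by $b_\rho\leq a_\rho<b'_\rho+1$, so they are convex. A line segment proves (c). In $K(P)$, the first set is a union of open stars, the second is star-shaped about the vertex $b$, and an edge proves (c).

Give $P$ the topology with basis the contractible sets $P_{\leq b}$. McCord proved that $K(P)\to P$ is a weak equivalence, and that so is any continuous map to $P$ for which the preimages of these basic sets are contractible \cite[Theorems 2 and 6]{McC66}. The floor map qualifies by convexity. Hence $K(P)$ is contractible and $X_A$ is a $K(M,1)$, so $X_A\simeq\mathbb T^n$. In both cases the source of $\phi$ is therefore the universal cover.

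Distinct elements of an $M$-orbit in $P$ are incomparable. So (a) shows that the fibers of $\phi$ are the sheets, and they are contractible by (b). By (a), $\phi$ is nondecreasing along lifted entrance paths. Together with (c), this identifies the poset of sheets with $P$, and then \eqref{eq:ent} gives $\Ent=\mathcal C$. Now (a) and (b) are the hypotheses of Theorem~\ref{thm:equiv}.
\end{proof}

\subsection{The directable case}
The algebra $A$ is \textsf{directable} if the variables can be ordered so that every morphism of $\mathcal C$ is the concatenation of its variables in increasing order. In particular, if $u<w$ in $P$ and $\rho$ is the last coordinate in which they differ, then $w-D_\rho\in P$.

For $J\subseteq\{1,\dots,\ell\}$, put $D_J=\sum_{\rho\in J}D_\rho$. A \textsf{cube} is a pair $(b,J)$ with $b+D_{J'}\in P$ for all $J'\subseteq J$. Let $\mathsf C_m$ be the sum of the projective bimodules $Ae_{\mu(b)}\otimes_{\kk} e_{\mu(b+D_J)}A$ over the $M$-orbits of cubes with $|J|=m$, and write $[b,J]$ for the generators. For $J=\{\rho_1<\dots<\rho_m\}$, set
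\[
d[b,J]=\sum_{t=1}^m(-1)^{t-1}\Bigl(z_{\rho_t}\,[b+D_{\rho_t},J\setminus\rho_t]-[b,J\setminus\rho_t]\,z_{\rho_t}\Bigr).
\]
Complexes of this Koszul type are familiar; compare \cite{CQV12,BE21}. We check exactness one monomial at a time, in the manner of \cite{BS98}.

\begin{proposition}\label{prop:cubes}
If $A$ is directable, then $\mathsf C_\bullet$, augmented by multiplication, is a minimal bimodule resolution of $A$, and $A$ is Koszul.
\end{proposition}

\begin{proof}
For $u\leq v$ in $P$, let $Q_{u,v}\subseteq\mathbb R^\ell$ be the union of the cubes whose vertices all lie between $u$ and $v$. Over $\kk$, the augmented complex $\mathsf C_\bullet\to A$ is the direct sum, over the $M$-orbits of such pairs, of the augmented cellular chain complexes of the $Q_{u,v}$.

Let $Q^\rho\subseteq Q_{u,v}$ be the subcomplex on which all coordinates after the $\rho$-th agree with those of $u$. If $w$ is a vertex of $Q^\rho$ with $w_\rho>u_\rho$, then $w-D_\rho$ is also a vertex, by directability. So lowering the $\rho$-th coordinate to $u_\rho$ deformation retracts $Q^\rho$ onto $Q^{\rho-1}$. Since $Q^0=\{u\}$, the complex $Q_{u,v}=Q^\ell$ is contractible. This proves exactness.

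The entries of $d$ are arrows, so the resolution is minimal and linear. It splits as a complex of one-sided modules. Tensoring it with $A_0=\bigoplus_c\kk e_c$ therefore gives a linear projective resolution of $A_0$, and $A$ is Koszul.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HMS}]
As in \cite[\S5.2]{FH25}, Bondal--Ruan type means that the line bundles $\mathcal O(c)$, $c\in\Theta$, form a full strong exceptional collection on $\mathcal X$ with endomorphism algebra $A$. The tilting equivalence of such a collection \cite{Bon90} is $D(\mathcal X)\cong D(A)$. Proposition~\ref{prop:toric} gives the other equivalences of bounded derived categories, and the homotopy type of $X_A$. Proposition~\ref{prop:cubes} gives the resolution. Tilting on $\mathcal X\times\mathcal X$ takes the bimodule $A$ to $\mathcal O_\Delta$ and takes $Ae_c\otimes e_{c'}A$ to $\mathcal O(c)\boxtimes\mathcal O(-c')$; see \cite{Kin97}. So $\mathsf C_\bullet$ becomes a resolution of the diagonal by line bundles.
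\end{proof}

\begin{thebibliography}{CQV12}
\bibitem[Bal08]{Bal08} A. Balthasar, Formality of the constructible derived category for spheres: a combinatorial and a geometric approach. arXiv:0811.0191.
\bibitem[BS98]{BS98} D. Bayer and B. Sturmfels, Cellular resolutions of monomial modules. J. Reine Angew. Math. \textbf{502} (1998), 123--140.
\bibitem[Bon90]{Bon90} A. Bondal, Representations of associative algebras and coherent sheaves. Math. USSR-Izv. \textbf{34} (1990), 23--42.
\bibitem[Bon06]{Bon06} A. Bondal, Derived categories of toric varieties. Oberwolfach Rep. \textbf{3} (2006), 284--286.
\bibitem[BE21]{BE21} M. K. Brown and D. Erman, Tate resolutions on toric varieties. arXiv:2108.03345.
\bibitem[CJ21]{CJ21} D. Clausen and M. {\O}rsnes Jansen, The reductive Borel--Serre compactification as a model for unstable algebraic K-theory. arXiv:2108.01924.
\bibitem[CQV12]{CQV12} A. Craw and A. Quintero V\'elez, Cellular resolutions of noncommutative toric algebras from superpotentials. Adv. Math. \textbf{229} (2012), 1516--1554.
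\bibitem[CP20]{CP20} J. Curry and A. Patel, Classification of constructible cosheaves. Theory Appl. Categ. \textbf{35} (2020), 1012--1047.
\bibitem[FH23]{FH23} D. Favero and J. Huang, Rouquier dimension is Krull dimension for normal toric varieties. Eur. J. Math. \textbf{9} (2023), Paper 91.
\bibitem[FH25]{FH25} D. Favero and J. Huang, Homotopy path algebras. Selecta Math. (N.S.) \textbf{31} (2025), Paper 25. Numbering follows the revised version of arXiv:2205.03730.
\bibitem[FL24]{FL24} D. Favero and P. Layeghi, Topological Koszulity for category algebras. arXiv:2412.18206.
\bibitem[FS24]{FS24} D. Favero and M. Sapronov, Line bundle resolutions via the coherent-constructible correspondence. arXiv:2411.17873.
\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, Microlocal Morse theory of wrapped Fukaya categories. arXiv:1809.08807.
\bibitem[HPT]{HPT} P. J. Haine, M. Porta and J.-B. Teyssier, Exodromy beyond conicality. arXiv:2401.12825.
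\bibitem[Hat02]{Hat02} A. Hatcher, Algebraic topology. Cambridge University Press (2002).
\bibitem[Iv86]{Iv86} B. Iversen, Cohomology of sheaves. Springer (1986).
\bibitem[Jan20]{Jan20} M. {\O}rsnes Jansen, The stratified homotopy type of the reductive Borel--Serre compactification. arXiv:2012.10777.
\bibitem[KS90]{KS90} M. Kashiwara and P. Schapira, Sheaves on manifolds. Springer (1990).
\bibitem[Kin97]{Kin97} A. King, Tilting bundles on some rational surfaces. Preprint (1997).
\bibitem[Lur]{Lur} J. Lurie, Derived algebraic geometry VI, Appendix A. arXiv:0911.0018.
\bibitem[McC66]{McC66} M. C. McCord, Singular homology groups and homotopy groups of finite topological spaces. Duke Math. J. \textbf{33} (1966), 465--474.
\bibitem[Mit72]{Mit72} B. Mitchell, Rings with several objects. Adv. Math. \textbf{8} (1972), 1--161.
\bibitem[Tr09]{Tr09} D. Treumann, Exit paths and constructible stacks. Compos. Math. \textbf{145} (2009), 1504--1532.
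\end{thebibliography}

\end{document}
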